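\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\A}{\mathcal A}
\newcommand{\Li}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathfrak U}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\mathsf v}
\newcommand{\hh}{\mathsf h}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\title{Adiabatic theorem with a gap in the bulk:\\ Optimal exponential error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider fermions on $\Z^d$ with exponentially decaying interactions and a ground state that is gapped in the bulk. The system is driven at rate $\eta$ with Gevrey regularity $\sigma\ge1$, and a perturbation of strength $\eps$ may close the gap. We prove a super-adiabatic theorem with error $\exp(-c\min\{\eta^{-1/\sigma},\eta^{-2/(d+2)},\eps^{-1/d_*}\})$, where $d_*=d$ for short-range perturbations and $d_*=d+1$ for Lipschitz potentials. Each of these exponents is optimal in every dimension. We assume neither uniqueness nor differentiability of the ground state. A sub-exponential modulus of continuity suffices, whereas for $d\ge2$ an exponential one does not.
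\end{abstract}

\section{Introduction}

We determine the size of the error in the adiabatic theorem for interacting fermions on the infinite lattice $\Z^d$, assuming a spectral gap only in the bulk.

Let $H_0(t)$ have exponentially decaying interactions and a ground state $\rho_0(t)$ whose GNS Hamiltonian is gapped. Let $V(t)$ be the sum of a second short-range Hamiltonian and a Lipschitz potential, such as that of a constant electric field. Denote by $\U^{\eps,\eta}_{t,t_0}$ the Heisenberg evolution generated by $\eta^{-1}(H_0(t)+\eps V(t))$. Henheik and Teufel \cite{HT} constructed small deformations $\Pi^{\eps,\eta}(t)$ of $\rho_0(t)$, the super-adiabatic non-equilibrium almost-stationary states (NEASS), such that for local $A$, bounded times and every $n$,
\begin{equation}\label{old}
\big|\Pi^{\eps,\eta}(t_0)(\U^{\eps,\eta}_{t,t_0}A)-\Pi^{\eps,\eta}(t)(A)\big|\le C_n\,\frac{\eps^{n}+\eta^{n}}{\eta^{d+1}} .
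\end{equation}
For time dependence of Gevrey class $\sigma\ge1$, we show that the numerator can be replaced by $e^{-cN}$, where
\begin{equation}\label{N}
N=N(\eps,\eta):=\min\big\{\eta^{-1/\sigma},\ \eta^{-2/(d+2)},\ \eps^{-1/d_*}\big\}.
\end{equation}
Here $d_*=d$ if there is no Lipschitz potential, and $d_*=d+1$ otherwise. We also show that $N$ cannot be replaced by anything of larger order in any of the three regimes. In particular, the optimal general lower bound for the lifetime of a NEASS is $\exp(c\,\eps^{-1/d_*})$.

The exponents have a simple interpretation. An excitation of diameter $\ell$ couples to the ground state with amplitude $e^{-c\ell}$. The perturbation can make it resonant once $\eps\ell^{d_*}\sim1$. Under the driving, its energy is a \emph{positive} function of $t$ with derivatives of order $\ell^d$. Positivity keeps the complex zeros of this function at distance $\ell^{-d/2}$, rather than $\ell^{-d}$, from the real axis. Balancing the Landau--Zener exponent $\ell^{-d/2}/\eta$ against $\ell$ gives $\ell=\eta^{-2/(d+2)}$.

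Exponential estimates in norm are classical \cite{JKP,Nen}, but they deteriorate with the volume. Volume-independent adiabatic theorems begin with Bachmann, De Roeck and Fraas \cite{BDF17,BDF18}, and were extended to fermions and to gap-closing perturbations in \cite{MT,Teu}. The theorem of \cite{HT} rests on the infinite volume spectral flow of Moon and Ogata \cite{MO}. Becker, Teufel and Wesle \cite{BTW1,BTW2} removed its uniqueness assumption and allowed super-polynomially decaying interactions. The errors in these theorems are powers of $\eps$ and $\eta$, and \cite{HT,MO,BTW1,BTW2} all assume that $\rho_0(t)$ is differentiable.

Less is known beyond all orders. For $\eps=0$, an error $\exp(-c\eta^{-1/d})$ was argued for in \cite{BDF17}; see \cite[Section~4]{BDFrev}. For our class of interactions and $\sigma$ close to $1$, the true exponent agrees with $1/d$ for $d=2$, is larger for $d\ge3$, and equals $2/3$ for $d=1$. For time-independent short-range perturbations, Yin and Lucas \cite{YL} proved a lifetime $\exp(\eps^{-\alpha})$ for every $\alpha<1/(2d-1)$, and they expected this not to be tight for $d>1$. Their theorem also covers gaps above a spectral subspace, which we do not treat. For gapped ground states we obtain the sharp value $\alpha=1/d$, with no logarithmic loss. Longer lifetimes are known for special Ising-type models \cite{YSL}.

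Our proof does not truncate the adiabatic expansion. The dressing is the flow of an explicit generator that turns on $\eps$ and $\eta$ together. We compare it with finite-dimensional models on boxes of size $N$, built as convex combinations of compressed GNS Hamiltonians at three nearby times. This is where positivity enters. In these models, super-adiabatic states are exact solutions of the Schr\"odinger equation started at a complex time. The generator of the dressing does not decay exponentially, which would ordinarily cost a logarithm. We use Uhlmann's theorem to replace it by an exponentially local generator with the same action on the state.

Several ingredients are borrowed: filter functions \cite{HW,BMNS} with Gaussian damping \cite{HW,BDFW}, the clustering argument of \cite{HK}, the high-energy truncation of \cite{AKL}, and the use of complex time \cite{JKP}. An exponentially local flow for weakly interacting spins was obtained by a KAM scheme in \cite{DS}.

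Section~\ref{s2} fixes the setting. Section~\ref{s3} states the adiabatic theorem and Section~\ref{s4} its optimality. The proofs are in Section~\ref{s5}. Two appendices treat the spectral flow and the local models.

\section{The mathematical framework}\label{s2}

\subsection{The lattice and the algebra of observables}
Let $\A$ be the gauge-invariant part of the CAR algebra over $\ell^2(\Z^d,\mathbb C^q)$, let $\A_X$ be its part supported in $X$, and let $n_x$ be the number operator at $x$. Distances refer to the maximum norm. We write $X^r$ for the closed $r$-neighbourhood of $X$, $B_r(x)=\{x\}^r$ and $\Lambda_k=B_k(0)$. The tracial conditional expectations $\E_X:\A\to\A_X$ are contractions with $\E_X\E_Y=\E_{X\cap Y}$. Let $\A_\infty$ consist of those $A$ for which all the norms
\[
\|A\|_{y,n}:=\|A\|+\sup_{r\ge0}(1+r)^n\|A-\E_{B_r(y)}A\|
\]
are finite. For a state $\nu$ and self-adjoint $Y$ put $\sd_\nu(Y):=(\nu(Y^2)-\nu(Y)^2)^{1/2}$. This is a seminorm bounded by $\|Y\|$, and $|\nu([Y,A])|\le2\sd_\nu(Y)\|A\|$.

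\subsection{Interactions and sums of local terms}
An interaction assigns a self-adjoint $\Phi(X)\in\A_X$ to each finite set $X$. We put
\[
\|\Phi\|_a:=\sup_x\sum_{X\ni x}e^{a\operatorname{diam}X}\|\Phi(X)\|,\qquad
\Phi_y:=\sum_{X\ni y}\frac{\Phi(X)}{|X|},\qquad \Phi_B:=\sum_{X\subset B}\Phi(X).
\]
Up to the value of $a$, finiteness of $\|\Phi\|_a$ is the decay condition of \cite{HT}. A Lipschitz potential is $\sum_yv(y)n_y$ with a Lipschitz function $v:\Z^d\to\R$.

A sum of local terms (SLT family) is a family $\Psi=(\Psi_y)_{y\in\Z^d}$ of self-adjoint elements of $\A_\infty$. It induces the derivation $\Li_\Psi=\sum_y[\Psi_y,\cdot\,]$. We write $\Psi=O(\delta)$ if $\sup_y\|\Psi_y\|_{y,n}\le C_n\delta$ for every $n$. Maps act on families term by term, and $[\Psi,\Psi']_y:=\Li_\Psi\Psi'_y$. An equation between families without the index $y$ is an equation between the induced derivations on $\A_\infty$. The \emph{flow} of a piecewise continuous map $\lambda\mapsto\Psi_\lambda$, $\lambda\in[0,1]$, is defined by $\partial_\lambda\alpha^\lambda=\alpha^\lambda\circ i\Li_{\Psi_\lambda}$ and $\alpha^0=\mathrm{id}$.

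\subsection{Quasi-locality}
We use the following standard consequences of Lieb--Robinson bounds; see \cite{NSY18,NSY19}, \cite[Lemma~2.10]{BTW1} and \cite[Section~2]{BTW2}.
\begin{itemize}
\item[(L1)] Let $\tau$ be the evolution over a time $s$ generated by a time-dependent interaction with bounded $\|\cdot\|_a$-norm plus a Lipschitz potential. There are $C,c>0$ and $\vv\ge1$, depending only on $d$, $a$ and that bound, with
\[
\|(1-\E_{X^r})\tau A\|\le C|X|\,\|A\|\,e^{-c(r-\vv|s|)}\qquad(A\in\A_X).
\]
\item[(L2)] The flow of families of size $O(1)$ exists. The maps $(\alpha^\mu)^{-1}\alpha^\lambda$ are bounded in each norm $\|\cdot\|_{y,n}$, uniformly in $y,\mu,\lambda$.
\item[(L3)] If $\Psi=O(\delta)$, or if $\Psi$ is a potential with Lipschitz constant $\delta$, then $\|\Li_\Psi A\|_{y,n}\le C_n\delta\|A\|_{y,n'}$ for some $n'=n'(n,d)$.
\end{itemize}
Thus SLT families are stable under commutators, flows and time evolutions, the last with polynomial growth in $s$. Derivatives with respect to parameters are given on $\A_\infty$ by Duhamel's formula.

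\begin{lem}\label{sum}
Let $A\in\A_X$, let $\tau$ be as in {\rm(L1)}, let $\nu$ be a state, and put $M:=|X|^2(1+|s|)^d\|A\|$.
\begin{itemize}
\item[(i)] If $\Psi=O(1)$, $\sd_\nu(\Psi_y)\le\delta$ for all $y$, and $\alpha$ is one of the maps in {\rm(L2)}, then $|\nu(\Li_\Psi\alpha\tau A)|\le C\sqrt\delta\,M$.
\item[(ii)] Let $\alpha^\lambda,\tilde\alpha^\lambda$ be the flows of $\Psi_\lambda,\tilde\Psi_\lambda=O(1)$. If $\sd_{\nu\circ\tilde\alpha^\lambda}(\Psi_{\lambda,y}-\tilde\Psi_{\lambda,y})\le\delta$ for all $\lambda,y$, then $|\nu(\alpha^\lambda\tau A)-\nu(\tilde\alpha^\lambda\tau A)|\le C\sqrt\delta\,M$.
\end{itemize}
\end{lem}
\begin{proof}
The number $|\nu([\Psi_y,\alpha\tau A])|$ is at most $2\delta\|A\|$. It is also at most
\[
\|[\alpha^{-1}\Psi_y,\tau A]\|\le C|X|\,\|A\|\big(1+(\dist(y,X)-\vv|s|)_+\big)^{-2d-2}.
\]
Summing the geometric mean of the two bounds over $y$ gives (i). For (ii), differentiate $\mu\mapsto\nu(\tilde\alpha^\mu(\alpha^\mu)^{-1}\alpha^\lambda\tau A)$ and apply (i).
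\end{proof}

\section{The adiabatic theorem with exponential error bounds}\label{s3}

Let $I\subset\R$ be an open interval and
\[
H^\eps(t)=H_0(t)+\eps V(t),\qquad V(t)=H_1(t)+\sum_yv(t,y)n_y .
\]
Set $d_*=d$ if $v\equiv0$, and $d_*=d+1$ otherwise. The evolution is defined by $\partial_t\U^{\eps,\eta}_{t,t_0}=\U^{\eps,\eta}_{t,t_0}\circ\frac i\eta\Li_{H^\eps(t)}$ and $\U^{\eps,\eta}_{t_0,t_0}=\mathrm{id}$.

\medskip\noindent\textbf{Assumption on the interactions.}
\begin{itemize}
\item[(I)] $H_0$, $H_1$ and $v$ are term-wise smooth in $t$. There are $a,C_0>0$ and $\sigma\ge1$ such that for all $t\in I$ and $k\ge0$,
\[
\|\partial_t^kH_0(t)\|_a+\|\partial_t^kH_1(t)\|_a+\operatorname{Lip}\big(\partial_t^kv(t,\cdot)\big)\le C_0^{k+1}k!^\sigma .
\]
\end{itemize}
\noindent\textbf{Assumptions on the ground state.}
\begin{itemize}
\item[(G)] \textbf{Gap.} There are $g>0$ and states $\rho_0(t)$ on $\A$ such that for all $t\in I$ and local $A$,
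\[
\rho_0(t)(A^*\Li_{H_0(t)}A)\ge g\big(\rho_0(t)(A^*A)-|\rho_0(t)(A)|^2\big).
\]
\item[(R)] \textbf{Continuity.} For every $b>0$ there are arbitrarily large $k$ such that
\[
\big\|(\rho_0(t)-\rho_0(t'))|_{\A_{\Lambda_k}}\big\|\le1\qquad\text{whenever }|t-t'|\le e^{-bk}.
\]
\end{itemize}
Condition (G) says that the GNS Hamiltonian is non-negative, with a one-dimensional kernel and a gap $g$. It follows from the uniqueness and gap assumptions of \cite{HT}. The differentiability assumptions of \cite{HT,BTW2} bound the norm in (R) by $Ce^{\sqrt k}|t-t'|$, so they imply (R). Conversely, (R) yields differentiability, as we prove in Appendix~\ref{appA}.

\begin{prop}[Spectral flow]\label{flow}
Assume {\rm(I)}, {\rm(G)} and {\rm(R)}. Then $t\mapsto\rho_0(t)(A)$ is differentiable for $A\in\A_\infty$, and $\dot\rho_0(t)=-\rho_0(t)\circ i\Li_{K(t)}$ with the family $K(t)=O(1)$ defined in \eqref{IJ}. Consequently, $\rho_0(t)$ is transported by the automorphisms generated by $-K$.
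\end{prop}

\begin{thm}[Adiabatic theorem with exponential error bounds]\label{main}
Assume {\rm(I)}, {\rm(G)} and {\rm(R)}, and let $J\subset I$ be an interval at positive distance from $\R\setminus I$. For $\eps,\eta\in[0,1]$ and $t\in J$ there is an automorphism $\beta^{\eps,\eta}(t)$, the time-one flow of SLT families of size $O(\eps+\eta)$, such that the state
\[
\Pi^{\eps,\eta}(t):=\rho_0(t)\circ\beta^{\eps,\eta}(t)
\]
has the following properties.
\begin{enumerate}
\item \textbf{Intertwining.} For $\eta>0$, $t,t_0\in J$, finite $X$ and $A\in\A_X$,
\begin{equation}\label{bound}
\big|\Pi^{\eps,\eta}(t_0)(\U^{\eps,\eta}_{t,t_0}A)-\Pi^{\eps,\eta}(t)(A)\big|
\le C\,e^{-cN(\eps,\eta)}\Big(1+\frac{|t-t_0|}\eta\Big)^{d+1}|X|^2\|A\| .
\end{equation}
\item \textbf{Locality in time.} $\beta^{\eps,\eta}(t)$ is determined by $H_0$, $V$ and their derivatives at $t$.
\item \textbf{Stationarity.} If all derivatives of $H_0$ and $V$ vanish at $t$, then $\Pi^{\eps,\eta}(t)=\Pi^{\eps,0}(t)$.
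\item \textbf{Ground state.} If in addition $\eps V(t)=0$, then $\Pi^{\eps,\eta}(t)=\rho_0(t)$.
\end{enumerate}
All constants depend only on $d,q,a,C_0,\sigma,g$ and $\dist(J,\R\setminus I)$.
\end{thm}

By telescoping, \eqref{bound} holds for $A\in\A_\infty$ with $\|A\|_{y,2d+2}$ in place of $|X|^2\|A\|$. For gauge-invariant states on the even CAR algebra, as in \cite{HT}, it extends to all even $A$ by averaging over the gauge group. For bounded times the estimate is useful down to $\eta=\exp(-c'\eps^{-1/d_*})$, whereas \eqref{old} requires $\eta$ to exceed a power of $\eps$. Two special cases follow at once, the second by letting $\eta\to0$ with $t-t_0=\eta s$.

\begin{cor}\label{cor}
Let $A\in\A_X$.
\begin{itemize}
\item[(a)] If $\eps=0$ and all derivatives of $H_0$ vanish at $t_0,t\in J$, then
\[
\big|\rho_0(t_0)(\U^{0,\eta}_{t,t_0}A)-\rho_0(t)(A)\big|\le Ce^{-c\,\eta^{-\min\{1/\sigma,\,2/(d+2)\}}}(1+|t-t_0|)^{d+1}|X|^2\|A\|.
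\]
\item[(b)] If $H_0$, $V$ and $\rho_0$ are independent of time, then for all $s\in\R$,
\[
\big|\Pi^{\eps,0}(e^{is\Li_{H^\eps}}A)-\Pi^{\eps,0}(A)\big|\le Ce^{-c\,\eps^{-1/d_*}}(1+|s|)^{d+1}|X|^2\|A\|.
\]
\end{itemize}
\end{cor}

\section{Optimality of the exponents and of the continuity assumption}\label{s4}

Call the states $\rho_0(t)\circ\beta(t)$ a \emph{near-identity dressing} if the automorphisms $\beta(t)$ satisfy $\|\beta(t)A-A\|\le C'(\eps+\eta)\|A\|$ for all on-site $A$, with $C'$ independent of $t$, $\eps$ and $\eta$. The states of Theorem~\ref{main} are of this kind.

\begin{thm}[Lower bounds]\label{lower}
Let $d\ge1$ and $a>0$. In each of the following cases there are a system satisfying {\rm(I)}, {\rm(G)} and {\rm(R)} on $I=\R$, a constant $C$ and on-site projections $A_j$ with the stated property.
\begin{itemize}
\item[(a)] Let $\sigma>1$ and $V=0$. The Hamiltonian is constant outside a compact subinterval of $(t_0,t_1)$, and along a sequence $\eta_j\to0$,
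\[
\big|\rho_0(t_0)(\U^{0,\eta_j}_{t_1,t_0}A_j)-\rho_0(t_1)(A_j)\big|\ge e^{-CN(0,\eta_j)}.
\]
\item[(b)] Let $\sigma=1$ and $V=0$. There are $\eta_j\to0$ and $0\le t_j\le\eta_je^{CN(0,\eta_j)}$ such that every near-identity dressing satisfies $\Pi_j(0)(\U^{0,\eta_j}_{t_j,0}A_j)-\Pi_j(t_j)(A_j)\to1$.
\item[(c)] The system is time-independent, and $V$ is either a bounded on-site interaction $(d_*=d)$ or the linear potential $v(x)=-x_1$ $(d_*=d+1)$. There are $\eps_j\to0$ and $0\le s_j\le\exp(C\eps_j^{-1/d_*})$ such that every near-identity dressing with $\eta=0$ satisfies $\Pi_j(e^{is_j\Li_{H^{\eps_j}}}A_j)-\Pi_j(A_j)\to1$.
\end{itemize}
\end{thm}

\begin{prop}[Continuity alone is not enough]\label{cont}
Let $d\ge2$. There are a time-independent, exponentially decaying $H_0$ and a non-constant path $\rho_0(t)$ that satisfies {\rm(G)}, is smooth on every local observable, and satisfies the condition in {\rm(R)} for $b=1$ and all large $k$.
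\end{prop}
Each of these states is stationary, so the evolution does not follow the path and the adiabatic theorem fails. Hence ``every $b$'' in (R) cannot be weakened to ``some $b$''.

The examples for Theorem~\ref{lower} are not translation invariant, and they contain many-body terms that are exponentially small in their diameter. They show optimality within the class of interactions used in \cite{HT,YL}. We do not determine the optimal exponents for interactions of finite range. We also leave open whether uniqueness of the ground state makes (R) automatic.

\section{Proofs of the main results}\label{s5}

\subsection{Proof of Theorem~\ref{main}}

Dividing the Hamiltonian and $\eta$ by $g$, we may assume $g=1$. We use the filter functions $w_\ell$, $\ell_0\le\ell\le\infty$, of Appendix~\ref{appA}. They are even, supported in $[-\ell,\ell]$, have integral one, and are dominated by a fixed rapidly decaying function.

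\medskip\noindent\textbf{(a) The scale and the dressing.}
For $\eps=\eta=0$ take $\beta=\mathrm{id}$. Otherwise let $L:=\lfloor c_0N\rfloor$. By choosing the constant $c_0$ small we make
\begin{equation}\label{small}
\eta L^\sigma,\qquad \eta^2L^{d+2},\qquad \eps L^{d_*}
\end{equation}
as small as needed. If $L$ is below a fixed constant, \eqref{bound} is trivial and we again take $\beta=\mathrm{id}$. Put
\[
D:=2\vv L,\qquad \varrho:=10^6L,
\]
with $\vv$ the velocity for $H^\eps$, $\eps\le1$. We may assume $\eta\varrho<\min\{1,\dist(J,\R\setminus I)\}$. We write $\approx$ for equality up to $Ce^{-cL}$ times the norms of the observables involved. Powers of $L$ and square roots are absorbed by changing $C$ and $c$.

Fix $t\in J$. For a function $\Phi$ with Gevrey bounds as in (I), let $\Phi^{\rm T}(u)=\sum_{k\le L}\Phi^{(k)}(t)u^k/k!$. For complex $|u|\le\eta\varrho$, the bounds on consecutive terms have ratio at most $C\eta\varrho(L+1)^{\sigma-1}\le\frac12$. Hence
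\begin{equation}\label{taylor}
\|\Phi^{\rm T}(u)-\Phi(t)-u\dot\Phi(t)\|\le C|u|^2,\qquad \|\Phi^{\rm T}(u)-\Phi(t+u)\|\le C2^{-L}\quad(u\text{ real}).
\end{equation}

For $\lambda\in[0,1]$ let $\tau_s$ be the evolution from $0$ to $s$ generated by
\[
E(s):=H_0(t+\lambda\eta s)+\lambda\eps V(t+\lambda\eta s).
\]
The family $P:=\eta\dot H_0+i\eps[V,H_0]$ has exponentially localised terms, obeys Gevrey bounds, and is $O(\eps+\eta)$. For $\ell_0\le\ell\le L$ define
\begin{align*}
Z^\ell_{\lambda,y}&:=\int ds\,w_\ell(s)\int_0^sdu\,(s-u)\,\tau_u\big(P_y(t+\lambda\eta u)\big),\qquad Z_\lambda:=Z^L_\lambda,\\
\bar H_{\lambda,y}&:=\int ds\,w_L(s)\,\tau_s\big(H_{0,y}(t+\lambda\eta s)\big).
\end{align*}
By (L1) and (L3), $Z^\ell_\lambda=O(\eps+\eta)$, while $\partial_tZ_\lambda$, $\partial_\lambda Z_\lambda$ and $\bar H_\lambda$ are $O(1)$. Moreover,
\begin{equation}\label{Zloc}
\|(1-\E_{B_r(y)})Z^\ell_{\lambda,y}\|\le Ce^{-c(r-\vv\ell)},
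\end{equation}
and the same holds for $\bar H_{\lambda,y}$ with $\ell=L$. In particular, up to negligible errors these operators lie in $\A_{B_D(y)}$. Since $\partial_u\tau_u(H_0(t+\lambda\eta u))=\lambda\tau_u(P(t+\lambda\eta u))$ and $w_L$ is even, we have for $\lambda>0$
\begin{equation}\label{ZH}
Z_\lambda=\frac1\lambda\int ds\,w_L(s)\int_0^sdu\,\tau_u\big(H_0(t+\lambda\eta u)\big).
\end{equation}
Let $\alpha^\lambda$ be the flow of $Z_\lambda$, and put $\Pi_\lambda:=\rho_0(t)\circ\alpha^\lambda$. We first prove \eqref{bound} for $\Pi_1$.

\medskip\noindent\textbf{(b) Local super-adiabatic states.}
The following statement is proved in Appendix~\ref{appB}.

\begin{prop}\label{local}
For each $x\in\Z^d$ there are states $\nu^x_\lambda$ on $\A$, continuously differentiable in $\lambda\in[0,1]$ with $\|\partial_\lambda\nu_\lambda^x\|\le e^{CL}$, that have the following properties. Here $\sd$ refers to $\nu^x_\lambda$.
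\begin{itemize}
\item[(i)] $\nu^x_0\approx\rho_0(t)$ on $\A_{B_{2D}(x)}$, and $\nu^x_\lambda\approx\nu^y_\lambda$ on $\A_{B_D(y)}$ for $y\in B_{4D}(x)$.
\item[(ii)] $\sd(\bar H_{\lambda,x})\approx0$.
\item[(iii)] For $A\in\A_{B_{2D}(x)}$ we have $|\partial_\lambda\nu^x_\lambda(A)-\nu^x_\lambda(i\Li_{Z_\lambda}A)|\le e(\lambda)\|A\|$, where $\int_0^1e(\lambda)\,d\lambda\approx0$.
\item[(iv)] $\sd(Z_{\lambda,x}-Z^\ell_{\lambda,x})\le Ce^{-c\ell}$ for $\ell_0\le\ell\le L$.
\item[(v)] If $1\le r\le L/2$ and $Y=Y^*\in\A_{B_r(x)}$, there is a self-adjoint $Y'\in\A_{B_{2r}(x)}$ with $\|Y'\|\le\sd(Y)$ and $\sd(Y-Y')\le Ce^{-cr}\|Y\|$.
\end{itemize}
\end{prop}

\noindent\textbf{(c) The dressed state agrees with the local states.}
We claim that for all $x$ and $\lambda$,
\begin{equation}\label{track}
\Pi_\lambda\approx\nu^x_\lambda\qquad\text{on }\A_{B_D(x)} .
\end{equation}
The first step is to replace $Z_\lambda$ by an exponentially local family. Fix $x$ and $\lambda$. Put $Y_k:=\E_{B_{2^k}(x)}Z^{\ell}_{\lambda,x}$ with $\ell=2^k/(2\vv)$, and $Y_k:=0$ if this $\ell$ is smaller than $\ell_0$. By (iv) and \eqref{Zloc}, $\|Y_k\|\le C$ and $\sd(Z_{\lambda,x}-Y_k)\le Ce^{-c2^k}$. Using (v), define $S_k\in\A_{B_{2^k}(x)}$ for $2^k\le L$ by
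\[
S_0:=0,\qquad S_{k+1}:=S_k+(Y_k-S_k)'.
\]
With $e_k:=\sd(Z_{\lambda,x}-S_k)$ we have $e_0\le C$ and
\[
e_{k+1}\le Ce^{-c2^k}(1+\|S_k\|),\qquad \|S_{k+1}-S_k\|\le e_k+Ce^{-c2^k}.
\]
Thus $m_k:=1+\max_{j\le k}\|S_j\|$ obeys $m_{k+1}\le(1+Ce^{-c2^{k-1}})m_k$ and stays bounded. It follows that $e_k+\|S_{k+1}-S_k\|\le Ce^{-c2^{k-1}}$.

Let $\tilde Z_{\lambda,x}$ be the last $S_k$. Then $\tilde Z_\lambda$ comes from an interaction with $\|\cdot\|_{a'}\le C$ for some fixed $a'>0$, and
\begin{equation}\label{tilde}
\sd_{\nu^x_\lambda}(Z_{\lambda,x}-\tilde Z_{\lambda,x})\approx0 .
\end{equation}
Since $\nu^x_\lambda$ and $Z_{\lambda,x}$ are Lipschitz in $\lambda$, uniformly in $x$, we can take $\tilde Z_\lambda$ piecewise constant on a sufficiently fine partition of $[0,1]$. Let $\tilde\alpha^\lambda$ be its flow.

For $A\in\A_{B_D(x)}$ and $0\le\mu\le\lambda$ put $A_\mu:=\E_{B_{2D}(x)}(\tilde\alpha^\mu)^{-1}\tilde\alpha^\lambda A$. By (L1) for $\tilde Z$, we have $A_0\approx\tilde\alpha^\lambda A$ and $\partial_\mu A_\mu\approx-i\Li_{\tilde Z_\mu}A_\mu$. Hence (iii) gives
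\[
\nu^x_\lambda(A)-\nu^x_0(A_0)\approx\int_0^\lambda d\mu\sum_y\nu^x_\mu\big(i[Z_{\mu,y}-\tilde Z_{\mu,y},A_\mu]\big).
\]
The terms with $y\notin B_{4D}(x)$ have a negligible sum by \eqref{Zloc}. The remaining terms are negligible by (i) and \eqref{tilde}. Using (i) at $\lambda=0$, we obtain $\rho_0(t)\circ\tilde\alpha^\lambda\approx\nu^x_\lambda$ on $\A_{B_D(x)}$.

Consequently \eqref{tilde} also holds in the state $\rho_0(t)\circ\tilde\alpha^\lambda$, for every $x$. Lemma~\ref{sum}(ii) now shows that $\Pi_\lambda\approx\rho_0(t)\circ\tilde\alpha^\lambda$ on $\A_{B_D(x)}$, which proves \eqref{track}. In particular, (ii) yields a constant $c_1\in(0,\frac1{40}]$ with
\begin{equation}\label{var}
\sd_{\Pi_\lambda}(\bar H_{\lambda,y})\le Ce^{-c_1L}\qquad\text{for all }y,\lambda,t.
\end{equation}

\noindent\textbf{(d) The defect in the Schr\"odinger equation.}
Let $\eta>0$. Duhamel's formula gives $\partial_t\alpha^\lambda=i\Li_{G_\lambda}\circ\alpha^\lambda$ with $G_\lambda=\int_0^\lambda\alpha^\mu(\partial_tZ_\mu)\,d\mu$. Put
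\[
\Gamma_\lambda:=\eta G_\lambda-\alpha^\lambda(\lambda^{-1}H_0+\eps V),
\]
with $H_0$ and $V$ evaluated at $t$. By Proposition~\ref{flow},
\begin{equation}\label{defect}
\eta\,\partial_t\Pi_1-\Pi_1\circ i\Li_{H^\eps}=\rho_0\circ i\Li_{\Gamma_1-\eta K}\circ\alpha^1 .
\end{equation}
By the cocycle property, the integrand $f=\tau_u(H_0(t+\lambda\eta u))$ of \eqref{ZH} satisfies $\lambda\eta\,\partial_tf+i[E(0),f]=\partial_uf$. Integrating gives
\[
\eta\,\partial_tZ_\lambda+i[\lambda^{-1}H_0+\eps V,Z_\lambda]=\lambda^{-2}(\bar H_\lambda-H_0),
\]
and therefore
\begin{equation}\label{curv}
\partial_\lambda\Gamma_\lambda=\lambda^{-2}\alpha^\lambda(\bar H_\lambda).
\end{equation}

For small $\lambda$ we have $G_\lambda=O(\lambda)$, $\alpha^\lambda(V)=V+O(\lambda)$, and $\alpha^\lambda(H_0)=H_0+i\lambda[Z_0,H_0]+O(\lambda^2)$. With the maps $\mathcal I^\ell,\mathcal J^\ell$ of \eqref{IJ}, integration by parts in $u$ gives $i[Z_0,H_0]=-\mathcal I^L(P)$. Also $\mathcal I^\infty(P)=\eta K+\eps V-\eps\mathcal J^\infty(V)$. Integrating \eqref{curv} from $\lambda_0$ to $1$, we arrive at
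\[
\Gamma_1-\eta K=-\lambda_0^{-1}H_0-\eps\mathcal J^\infty(V)+(\mathcal I^L-\mathcal I^\infty)(P)+O(\lambda_0)+\int_{\lambda_0}^1\frac{d\lambda}{\lambda^2}\,\alpha^\lambda(\bar H_\lambda).
\]
The first two terms do not contribute to \eqref{defect}, since $\rho_0$ is stationary and $\sd_{\rho_0}(\mathcal J^\infty V_y)=0$. The local terms of the third have standard deviation at most $Ce^{-L/40}$ in $\rho_0$ by \eqref{gapfilter}. For the integrand we use \eqref{var}.

We apply Lemma~\ref{sum}(i) to each of these families and to $\lambda_0^{-1}$ times the remainder. It shows that \eqref{defect}, evaluated on $\U^{\eps,\eta}_{t_1,t}A$, is bounded by
\[
C\big(\lambda_0+\lambda_0^{-1}e^{-c_1L/2}\big)\big(1+|t_1-t|/\eta\big)^d|X|^2\|A\|.
\]
Choose $\lambda_0=e^{-c_1L/4}$. The quantity just estimated is $\eta\frac d{dt}\Pi_1(t)(\U^{\eps,\eta}_{t_1,t}A)$. Integration over $t$ proves \eqref{bound} for $\Pi_1$.

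\medskip\noindent\textbf{(e) Conclusion.}
In the definition of $Z_\lambda$, replace $H_0$, $V$ and $P$ by their Taylor polynomials of degree $L$ at $t$. Let $\beta^{\eps,\eta}(t)$ be the time-one flow of the resulting family, which is still $O(\eps+\eta)$. By \eqref{taylor} and Duhamel's formula the generator has changed by $O(2^{-L})$. Lemma~\ref{sum}(ii) shows that \eqref{bound} survives. Properties~2 and~4 are now evident.

Suppose finally that all derivatives vanish at $t$ and $\eps>0$. The generator is then the family $Z^L_\lambda$ of the Hamiltonian frozen at $t$, whereas $\beta^{\eps,0}(t)$ is generated by $Z^{L'}_\lambda$ with $L'=\lfloor c_0N(\eps,0)\rfloor\ge L$. Steps (a)--(c) apply to the frozen Hamiltonian with $\eta=0$ and scale $L'$. By (iv) and \eqref{track}, $Z^{L'}_{\lambda,y}-Z^L_{\lambda,y}$ has standard deviation at most $Ce^{-cL}$ along the flow of $Z^{L'}_\lambda$. By Lemma~\ref{sum}(ii) we may therefore redefine $\beta^{\eps,\eta}(t):=\beta^{\eps,0}(t)$ at such times without affecting \eqref{bound}. This gives property~3. \qed

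\subsection{Proof of Theorem~\ref{lower}}

Take $q=1$ and place in $\Z^d$ disjoint cubes, one for each member of the sequence. The cubes do not interact, and each site outside them carries the term $n_x$.

Consider a cube $W$ of side $2\ell$ with $n=(2\ell)^d$ sites. Split it into halves $W^\pm$, where $W^+$ has the larger first coordinates. Put $m_x=n_x$ on $W^+$ and $m_x=1-n_x$ on $W^-$. Let $|0\rangle$ and $|1\rangle$ be the configurations in which all $m_x$ equal $0$ and $1$, respectively. They have the same particle number, so $T:=|1\rangle\langle0|\in\A_W$. Fix $x_0\in W$, and let the Hamiltonian on $W$ be
\[
m_{x_0}+\sum_{\langle x,y\rangle\subset W}(m_x-m_y)^2+\phi(t)\sum_{x\in W}m_x+\gamma(t)T+\overline{\gamma(t)}\,T^*,\qquad\phi\ge0,
\]
where the first sum runs over nearest neighbours. The observable $A_j$ is $m_{x_0}$.

The span of $|0\rangle$ and $|1\rangle$ is invariant, with diagonal entries $0$ and $1+n\phi$. All other configurations are eigenvectors of energy at least $1$. Hence the cube has a unique ground state with gap at least $1$, whose amplitude on $|1\rangle$ is at most $|\gamma|$. The product of these ground states satisfies (G). In all cases below $|\dot\gamma|+n|\gamma\dot\phi|$ is uniformly bounded, so the norm in (R) is at most $Ck^d|t-t'|$. Put $b=2a+10$, so that couplings of size $e^{-b\ell}$ are compatible with (I).

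For a near-identity dressing $\Pi=\rho_0\circ\beta$, the triangle inequality in the GNS space gives $\Pi(m_x)^{1/2}\le|\gamma|+C'(\eps+\eta)$. Therefore
\begin{equation}\label{close}
\Pi(|0\rangle\langle0|)\ge1-n\big(|\gamma|+C'(\eps+\eta)\big)^2 .
\end{equation}
In cases (b) and (c) the right-hand side tends to $1$. It then suffices to show that $|0\rangle$ evolves into $|1\rangle$, up to a phase and an error $o(1)$.

\emph{Case (c).} Let $\phi=0$ and $\gamma=e^{-b\ell}$. Take either $V=-\sum m_x$ and $\eps=1/n$, or $v(x)=-x_1$ and $\eps=2/(n\ell)$. In both cases $\eps^{-1/d_*}\asymp\ell$, and the two diagonal entries of $H^\eps$ coincide. Thus $|0\rangle$ evolves into $|1\rangle$ at time $s=\frac\pi2e^{b\ell}$.

\emph{Case (b).} In the interaction picture, the two-level propagator over a time interval is
\[
1-i(\mathsf aT+\bar{\mathsf a}T^*)+O(\mathsf b^2),\qquad
\mathsf a=\frac1\eta\int\gamma(t)\,e^{\frac i\eta\int_0^t(1+n\phi)}dt,\qquad \mathsf b=\frac1\eta\int|\gamma|,
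\]
where the remainder is bounded in norm. Take $\phi=1-\cos t$, $\gamma=e^{-b\ell}$ and $\eta=1/k$ with $k=\lceil\ell\sqrt n\rceil$. Then $N(0,\eta)\asymp\ell$. Over one period the free two-level evolution is the identity, and
\[
\mathsf b=2\pi ke^{-b\ell},\qquad \mathsf a=\mathsf b\,J_p(nk),\qquad p:=(n+1)k,
\]
where $J_p$ is the Bessel function.

We claim that $J_p(nk)\ge e^{-5\ell}$ for large $\ell$. The function $y(u)=J_p(pe^{-u})$ is positive for $u\ge0$, satisfies $y(0)\ge cp^{-1/3}$, and solves $y''=p^2(1-e^{-2u})y$; see \cite{Wat}. On $[0,2/n]$ we have $y''\le\omega^2y$ with $\omega=2p/\sqrt n$. For $u\in[0,1/n]$ this gives
\[
0<y(u+1/n)\le y(u)\cosh(\omega/n)+y'(u)\,\omega^{-1}\sinh(\omega/n).
\]
Hence $-y'/y\le\omega\coth(\omega/n)\le\omega+n$ on $[0,1/n]$. Since $\omega/n\le4\ell+4$, we get
\[
J_p(nk)=y\big(\log(1+1/n)\big)\ge cp^{-1/3}e^{-4\ell-5},
\]
which proves the claim. It follows that $\mathsf b^2/\mathsf a\to0$. The propagator over one period is $e^{-i\mathsf a(T+T^*)}+O(\mathsf b^2)$. After $\lfloor\pi/(2\mathsf a)\rfloor\le e^{C\ell}$ periods, $|0\rangle$ has evolved into $|1\rangle$ up to a phase and an error $o(1)$.

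\emph{Case (a).} Choose compactly supported Gevrey-$\sigma$ functions $\chi,\tilde\chi\ge0$ such that $\sum_{m\in\Z}\chi(t+2\pi m)=1$ and $\tilde\chi=1$ on an interval containing $\operatorname{supp}\chi$.

If $\sigma\le(d+2)/2$, multiply $\gamma$ and $\phi$ from case (b) by $\chi$ and $\tilde\chi$, respectively. By periodicity, the values of $|\mathsf a|$ and $\mathsf b$ for the whole process are the same as before.

If $\sigma>(d+2)/2$, use for each $k$ a cube with $\ell=1$, $\phi=0$ and $\gamma=e^{-k^{1/\sigma}}\chi(t)e^{-ikt}$. Then (I) holds, because $k^je^{-k^{1/\sigma}}\le\sigma^{\sigma j}j!^\sigma$. For $\eta=1/k$ we find $\mathsf a=\mathsf b=2\pi ke^{-k^{1/\sigma}}$.

In both situations the ground state at $t_0$ and $t_1$ is $|0\rangle$, and the transition probability is eventually at least $|\mathsf a|^2/4\ge e^{-CN(0,\eta)}$. \qed

\subsection{Proof of Proposition~\ref{cont}}

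Take $q=6$ and a smooth unit-vector-valued map $\varphi:\R/\Z\to\mathbb C^6$ with $\varphi_j(\vartheta)=0$ unless $\dist(\vartheta,j/6)<1/6$. Let $p_x(\vartheta)$ project onto the on-site state with one particle in the orbital $\varphi(\vartheta)$. Let $\rho_0(t)$ be the product state on which all $p_x(2^{|x_1|}t)$ equal $1$. This path is non-constant and locally smooth, and the norm in (R) is at most $Ck^d2^k|t-t'|$.

Given $x$, consider the sites $x+e_2\pm ke_1$, $k\ge0$, with the sign chosen so that the first coordinate has modulus $|x_1|+k$. Let $j_k$ be the label of the lowest occupied orbital at the $k$-th site, or $0$ if that site is empty. With $[\,\cdot\,]$ denoting the representative in $(-\frac12,\frac12]$, define the function of occupation numbers
\[
\Theta_x:=\frac{j_0}6+\sum_{k\ge1}2^{-k}\Big[\frac{j_k-2j_{k-1}}6\Big].
\]
In the state $\rho_0(t)$ we have with certainty $2^{|x_1|+k}t=j_k/6+\delta_k$ modulo $1$, where $|\delta_k|<1/6$. The $k$-th bracket then equals $2\delta_{k-1}-\delta_k$. The sum telescopes, and $\Theta_x=2^{|x_1|}t$ modulo $1$.

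Let $H_0=\sum_xh_x$ with $h_x:=1-p_x(\Theta_x)\ge0$. This does not depend on $t$. Truncating the sum in $\Theta_x$ shows that $\|H_0\|_a<\infty$ for $a<\log2$.

In the GNS representation of $\rho_0(t)$, each $h_x$ annihilates the cyclic vector $\Omega$. Let $Q_m$ be the product of the projections $p_x(2^{|x_1|}t)$ over all $x$ with $x_2>m$. If $x_2=m$, then $h_x$ commutes with $Q_m$ and $h_xQ_m=(1-p_x(2^{|x_1|}t))Q_m$. Hence $\sum_{x_2=m}h_x\ge Q_m-Q_{m-1}$. Summing over $m$ gives $\sum_xh_x\ge1-|\Omega\rangle\langle\Omega|$, which is (G). \qed

\appendix
\section{Filter functions and the spectral flow}\label{appA}

Throughout the appendices $g=1$. Let $\DD^\pm_\ell=\{z:|\operatorname{Re}z|\le\ell,\ 0\le\pm\im z\le\ell\}$ and $\DD_\ell=\DD_\ell^+\cup\DD_\ell^-$. If $F$ is holomorphic near $\DD^\pm_\ell$ and $\|F(z)\|\le e^{-|\im z|/20}$ there, then
\begin{equation}\label{PV}
\Big\|\,\mathrm{p.v.}\!\int_{-\ell}^\ell e^{-s^2/(40\ell)}F(s)\,\frac{ds}s\mp i\pi F(0)\Big\|\le4e^{-\ell/40}.
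\end{equation}
Indeed, on the other three sides of the rectangle the integrand is at most $e^{-\ell/40}/\ell$.

Fix a smooth probability density $\mu$ supported in $(\frac1{10},\frac3{20})$ and put
\[
w_\infty(s):=\int dk\,\mu(k)\frac{\sin ks}{\pi s},\qquad w_\ell(s):=c_\ell\,w_\infty(s)\,e^{-s^2/(40\ell)}\,1_{|s|\le\ell}.
\]
The function $w_\infty$ is even and Schwartz, and $\int w_\infty(s)e^{iEs}ds$ equals $1$ near $E=0$ and vanishes for $|E|\ge\frac3{20}$. The constant $c_\ell$ is chosen so that $\int w_\ell=1$. Applying \eqref{PV} to $e^{\pm ikz}$ shows that $c_\ell=1+O(e^{-\ell/40})$ for $\ell\ge\ell_0$. For holomorphic functions, \eqref{PV} gives three estimates. In the first two it is applied to $e^{\pm ikz}F$.
\begin{itemize}
\item[(F1)] If $\|F(z)\|\le e^{-\im z/5}$ on $\DD^+_\ell$, then $\|\int w_\ell F\|\le Ce^{-\ell/40}$.
\item[(F2)] If $|F(z)|\le e^{|\im z|/20}$ on $\DD_\ell$, then $|\int w_\ell F-F(0)|\le Ce^{-\ell/40}$.
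\item[(F3)] If $|F_\pm(z)|\le e^{-|\im z|/20}$ on $\DD^\pm_\ell$ and $F_+(0)=F_-(0)$, then
\[
|F_+(0)|\le\int_{-\ell}^\ell|F_+(s)-F_-(s)|\frac{ds}{|s|}+Ce^{-\ell/40}.
\]
\end{itemize}
As in \cite{BMNS,HT}, define
\begin{equation}\label{IJ}
\mathcal J_t^\ell:=\int ds\,w_\ell(s)\,e^{is\Li_{H_0(t)}},\qquad \mathcal I_t^\ell:=\int ds\,w_\ell(s)\int_0^sdu\,e^{iu\Li_{H_0(t)}},\qquad K(t):=\mathcal I_t^\infty(\dot H_0(t)).
\end{equation}
By (F1), $|\int w_\ell(s)e^{iEs}ds|\le Ce^{-\ell/40}$ for $E\ge1$. The spectral theorem and (G) therefore give, for self-adjoint $A$ and $\ell\le\infty$,
\begin{equation}\label{gapfilter}
\rho_0(t)(\mathcal J^\ell_tA)=\rho_0(t)(A),\qquad \sd_{\rho_0(t)}(\mathcal J_t^\ell A)+\sd_{\rho_0(t)}\big((\mathcal I_t^\ell-\mathcal I_t^\infty)A\big)\le Ce^{-\ell/40}\|A\|.
\end{equation}

\begin{lem}\label{two}
Let $Y$ be finite, and let $\nu,\nu'$ be states on $\A_Y$ with $\|\nu-\nu'\|\le\delta\le1$. Let $M,M'\in\A_Y$ be self-adjoint and $m,m'\in\R$. If $\nu((M-m)^2)$ and $\nu'((M'-m')^2)$ are at most $\theta^2$, then
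\[
|m'-m-\nu(M'-M)|\le4\theta+3\sqrt\delta\,\|M'-M\|.
\]
\end{lem}
\begin{proof}
Let $\xi,\xi'$ be the square roots of the density matrices, viewed as Hilbert--Schmidt unit vectors. The Powers--St\o rmer inequality \cite{PS} gives $\|\xi-\xi'\|^2\le\delta$, so $\langle\xi,\xi'\rangle\ge1-\delta/2\ge\frac12$. The number $\langle\xi,(M'-M)\xi'\rangle$ lies within $2\theta$ of $(m'-m)\langle\xi,\xi'\rangle$. It also lies within $\frac32\sqrt\delta\|M'-M\|$ of $\nu(M'-M)\langle\xi,\xi'\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{flow}]
Let $A\in\A_X$ be self-adjoint with $\|A\|\le1$. For $k$ so large that $X\subset\Lambda_{k/2}$, put $M_t:=\E_{\Lambda_k}\mathcal J^\ell_tA$ with $\ell=k/(4\vv)$. Duhamel's formula and (L1) give $\|M_{t'}-M_t\|\le C|X|^2|t-t'|$. Let $\delta$ be the distance between $\rho_0(t)$ and $\rho_0(t')$ on $\A_{\Lambda_k}$. If $\delta\le1$, then \eqref{gapfilter}, (L1) and Lemma~\ref{two} yield
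\begin{equation}\label{step}
\big|\rho_0(t')(A)-\rho_0(t)(A)-\rho_0(t)(M_{t'}-M_t)\big|\le C|X|e^{-ck}+C\sqrt\delta\,|X|^2|t-t'|.
\end{equation}
Apply (R) with $b=c/2$, divide an arbitrary time interval into steps of length at most $e^{-bk}$, and let $k\to\infty$. This shows that $\rho_0(\cdot)(A)$ is Lipschitz with constant $C|X|^2$.

Consequently $\delta\le Ck^{2d}|t-t'|$ for every $k$. Choose $k=\lceil\log^2|t-t'|\rceil$ in \eqref{step}, divide by $t'-t$, and let $t'\to t$. By dominated convergence, $\dot\rho_0(t)(A)=\rho_0(t)(\partial_t\mathcal J^\infty_tA)$. Duhamel's formula, the stationarity of $\rho_0(t)$ and the evenness of $w_\infty$ turn this into $-\rho_0(t)(i\Li_{K(t)}A)$.

The integrated form of this identity extends to $\A_\infty$ by (L3). Finally, if $\partial_t\gamma_t=-\gamma_t\circ i\Li_{K(t)}$, then $\rho_0(t)\circ\gamma_t^{-1}$ has zero derivative.
\end{proof}

\section{Local models in complex time}\label{appB}

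We keep the notation of step (a) in Section~\ref{s5}. Fix $t$ and $x$, and put $R:=10D$, $B:=B_R(x)$ and $\kappa_0:=10^{-6}$. Let $\mathcal K$ be the finite-dimensional GNS space of $\rho_0(t)|_{\A_B}$, with cyclic vector $\Omega$, and let $Q_\Omega=1-|\Omega\rangle\langle\Omega|$. We suppress the symbol for the representation.

\subsection{Compressed Hamiltonians}

\begin{lem}\label{model}
For $|t'-t|\le\eta\varrho$ there are self-adjoint operators $h(t')$ on $\mathcal K$ with
\[
\|h(t')\|\le CR^{2d},\qquad h(t')\ge-\kappa_0,\qquad\langle\Omega,h(t')\Omega\rangle\le\kappa_0,\qquad h(t)\ge Q_\Omega-\kappa_0 .
\]
Moreover, $k(t'):=h(t')-H_{0,B}(t')$ satisfies $[k(t'),A]\approx0$ for $A\in\A_{B_{8D}(x)}$.
\end{lem}
\begin{proof}
Put $\delta=|t-t'|$, $\omega'=\rho_0(t')$ and $\Li'=\Li_{H_0(t')}$. Let $(\pi',\Omega',H')$ be the GNS representation, vector and Hamiltonian of $\omega'$.

\emph{A vector of small energy.} By Proposition~\ref{flow}, $\rho_0(t)=\omega'\circ\gamma^1$, where $\gamma^u$ is the flow of families $G_u=O(\delta)$. Put
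\[
f_{u,y}:=\gamma^u(G_{u,y}-\E_{B^c}G_{u,y}),\qquad f_u:=\sum_yf_{u,y}.
\]
We have $\|f_{u,y}\|_{y,n}\le C_n\delta(1+\dist(y,B))^{-d-1}$, so $\sum_y\|f_{u,y}\|_{y,n}\le C_n\delta R^d$. For $A\in\A_B$ we have $\partial_u\gamma^uA=i[f_u,\gamma^uA]$. Hence $\gamma^uA=W_uAW_u^*$, where the unitaries $W_u\in D(\Li')$ solve $\partial_uW_u=if_uW_u$ with $W_0=1$. The vector $\Xi:=\pi'(W_1^*)\Omega'$ therefore induces $\rho_0(t)$ on $\A_B$.

The element $X_u:=W_u\Li'(W_u^*)$ solves $\partial_uX_u=i[f_u,X_u]-i\Li'f_u$ with $X_0=0$. By (L2) and (L3), it is the sum of an SLT family of size $O(\delta)$. Since $\omega'\circ\Li'=0$, we obtain
\begin{equation}\label{energy}
\langle\Xi,H'\Xi\rangle=\omega'(X_1)=\int_0^1\omega'(i[f_u,X_u])\,du\le C\delta^2R^d\le\kappa_0 .
\end{equation}
The last step uses the smallness of $\eta^2L^{d+2}$.

\emph{Compression.} The map $\iota:A\Omega\mapsto\pi'(A)\Xi$ is an isometry from $\mathcal K$ into $D(H')$ that intertwines the representations of $\A_B$. Put
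\[
h':=\iota^*H'\iota,\qquad b:=\iota^*\pi'\Big(\sum_{X\cap B\ne\emptyset}H_0(t',X)\Big)\iota .
\]
Then $h'\ge0$, and $h'\ge Q_\Omega$ if $t'=t$. Furthermore, $\|b\|\le CR^d$ and $k':=h'-b$ commutes with $\A_B$.

\emph{Truncation.} Let $b':=b-Q_\Omega$ if $t'=t$, and $b':=b$ otherwise, so that $b'+k'\ge0$. Choose $\beta=CR^d\ge\|b'\|$, put $M:=\beta+\beta^2/\kappa_0$, and define $h(t'):=b+\min(k',M)$. Split a vector $\phi=\phi_<+\phi_>$ according to the spectral subspaces $k'\le M$ and $k'>M$. Then
\[
\langle\phi,(b'+\min(k',M))\phi\rangle\ge(M-\beta)\|\phi_>\|^2-2\beta\|\phi_>\|\,\|\phi_<\|\ge-\kappa_0\|\phi\|^2 .
\]
This gives the lower bounds. The upper bounds follow from $-\beta\le\min(k',M)\le M$, from $h(t')\le h'$, and from \eqref{energy}. Finally, $\min(k',M)$ commutes with $\A_B$. Only sets $X$ of diameter at least $2D$ contribute to $[b-H_{0,B}(t'),A]$ for $A\in\A_{B_{8D}(x)}$.
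\end{proof}

Write $h_0,k_0$ for these operators at $t'=t$, and $h_\pm,k_\pm$ for those at $t'=t\pm\eta\varrho$. Define the operator-valued polynomials
\begin{align*}
\hat H(z)&:=H_{0,B}^{\rm T}(\eta z)+\tfrac12k_0+\big(\tfrac14+\tfrac z{2\varrho}\big)k_++\big(\tfrac14-\tfrac z{2\varrho}\big)k_-,\\
\hat V(z)&:=H_{1,B}^{\rm T}(\eta z)+\sum_{y\in B}\big(v(\cdot,y)-v(\cdot,x)\big)^{\rm T}(\eta z)\,n_y,\\
h_\lambda(z)&:=\hat H(\lambda z)+\lambda\eps\hat V(\lambda z).
\end{align*}
For $|z|\le4L$ they and their first derivatives are bounded by a power of $L$.

Let $U(z)$ solve $iU'=h_\lambda U$ with $U(0)=1$. For real $|s|\le L$ and $A\in\A_{B_{8D}(x)}$, Lemma~\ref{model}, \eqref{taylor} and gauge invariance give
\begin{equation}\label{comm}
[\hat H(\lambda s),A]\approx\E_B\Li_{H_0(t+\lambda\eta s)}A,\qquad[h_\lambda(s),A]\approx\E_B\Li_{E(s)}A .
\end{equation}
Now let $A\in\A_{B_{5D}(x)}$. Differentiate $U(u)^*(\E_{B_{8D}(x)}\tau_u^{-1}A')U(u)$ in $u$, for $A'=\tau_sA$ and for $A'=A$, and use (L1). This yields
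\begin{equation}\label{dyn}
U(s)^*AU(s)\approx\E_B\tau_sA,\qquad U(s)AU(s)^*\approx\E_B\tau_s^{-1}A .
\end{equation}

We next show that $h_\lambda(z)$ is a small form perturbation of a gapped operator. The terms of order zero and one in $\eta$ cancel in the following difference. So \eqref{taylor} and \eqref{small} give, for $|z|\le4L$,
\[
\Big\|h_\lambda(z)-\tfrac12h_0-\tfrac14(h_++h_-)-\tfrac{\lambda z}{2\varrho}(h_+-h_-)\Big\|\le C(\eta^2\varrho^2R^d+\eps R^{d_*})\le\kappa_0 .
\]
The operator $\hh':=\frac12h_0+\frac14(h_++h_-)+\kappa_0$ satisfies
\[
\hh'\ge\tfrac12Q_\Omega,\qquad\langle\Omega,\hh'\Omega\rangle\le2\kappa_0,\qquad\pm(h_+-h_-)\le4\hh'.
\]
Its lowest eigenvalue $e_0$ therefore lies in $[0,2\kappa_0]$, and all other eigenvalues are at least $\frac12$. Its normalised ground state $\Omega_0$ obeys $\|Q_\Omega\Omega_0\|^2\le4\kappa_0$.

Put $\hh:=\hh'-e_0$, $\|\phi\|_+^2:=\langle\phi,(\hh+1)\phi\rangle$ and $\kappa:=10^{-4}$. Then $\hh\Omega_0=0$, the gap of $\hh$ is at least $\frac13$, and
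\begin{equation}\label{form}
|\langle\phi,(h_\lambda(z)-\hh)\chi\rangle|\le\kappa\|\phi\|_+\|\chi\|_+\qquad(|z|\le4L).
\end{equation}

\subsection{Evolution from a complex initial time}

Let $\psi_\lambda(z):=U(z)U(4iL)^{-1}\Omega_0$, and let $Q$ be the orthogonal projection onto $\psi_\lambda(0)^\perp$.

\begin{lem}\label{complex}
For $z\in\DD_L$ the following hold.
\begin{itemize}
\item[(i)] The component of $\psi_\lambda(z)$ orthogonal to $\Omega_0$ has norm at most $\frac1{10}\|\psi_\lambda(z)\|$.
\item[(ii)] $\|\psi_\lambda(z)\|\le2e^{\kappa|\im z|}\|\psi_\lambda(0)\|$.
\item[(iii)] $\|QU(z)^{-1}\|\le2e^{-0.3\im z}$ if $\im z\ge0$.
\item[(iv)] $\|\partial_\lambda\psi_\lambda(z)\|+\|\psi'_\lambda(z)\|\le L^Ce^{10\kappa L}\|\psi_\lambda(0)\|$.
\end{itemize}
\end{lem}
\begin{proof}
Along a segment $z_0-ie^{i\vartheta}u$, $u\ge0$, with $\cos\vartheta\ge\frac12$, the equation reads $\partial_u\psi=-e^{i\vartheta}h_\lambda\psi$. By \eqref{form}, its propagator has norm at most $e^{\kappa u}$.

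Write $\psi=p\,\Omega_0+\phi$ with $\phi\perp\Omega_0$, and put $f_M:=|p|^2-M\|\phi\|^2$ for $1\le M\le100$. Using \eqref{form} and $\langle\phi,\hh\phi\rangle\ge\frac14\|\phi\|_+^2$, we find
\[
\tfrac12\partial_uf_M=-\operatorname{Re}e^{i\vartheta}\langle p\,\Omega_0-M\phi,h_\lambda\psi\rangle\ge\tfrac M8\|\phi\|_+^2-\kappa\big(|p|^2+M^2\|\phi\|_+^2\big)\ge-\kappa f_M .
\]
Every $z\in\DD_L$ is reached from $4iL$ by such a segment, of length at most $6L$. Taking $M=100$ gives (i). Taking $M=1$ gives $\|\psi_\lambda(0)\|\ge e^{-4\kappa L}$, and (iv) follows from Duhamel's formula along the segment.

For $z=s+iy$ with $y\ge0$, the vertical segment from $z$ to $s$ and (i) give
\[
\|\psi_\lambda(s)\|^2\ge f_1(s)\ge e^{-2\kappa y}f_1(z)\ge\tfrac14e^{-2\kappa y}\|\psi_\lambda(z)\|^2.
\]
For $y<0$ we use the propagator bound instead. Since $U(s)$ is unitary, (ii) follows.

On vertical segments, $\operatorname{Re}h_\lambda\ge(1-\kappa)\hh-\kappa$. The two lowest eigenvalues of the right-hand side add up to at least $\frac13-3\kappa$. The downward evolution therefore contracts $\mathcal K\wedge\mathcal K$ at this rate. For every vector $\chi$,
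\[
\|\psi_\lambda(0)\|\,\|QU(z)^{-1}\chi\|=\|U(z)^{-1}\psi_\lambda(z)\wedge U(z)^{-1}\chi\|\le e^{-(1/3-3\kappa)y}\|\psi_\lambda(z)\|\,\|\chi\|.
\]
Together with (ii), this gives (iii).
\end{proof}

\subsection{Proof of Proposition~\ref{local}}

Define $\nu^x_\lambda(A):=\langle\psi_\lambda(0),(\E_BA)\psi_\lambda(0)\rangle/\|\psi_\lambda(0)\|^2$. Lemma~\ref{complex}(iv) bounds its derivative. Lemma~\ref{complex}(i) and the bound on $Q_\Omega\Omega_0$ show that
\begin{equation}\label{rough}
\big\|(\nu^x_\lambda-\rho_0(t))|_{\A_B}\big\|\le\tfrac12 .
\end{equation}
For fixed $\lambda$ we divide all vectors, including their $\lambda$-derivatives, by $\|\psi_\lambda(0)\|$, and we write $\psi=\psi_\lambda(0)$. For holomorphic $b(z)$ with $\|b(z)\|\le1$ on $\DD_L$, Lemma~\ref{complex} gives
\begin{equation}\label{F}
F_b(z):=QU(z)^{-1}b(z)\psi_\lambda(z),\qquad\|F_b(z)\|\le4e^{-\im z/4}\quad\text{on }\DD_L^+ .
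\end{equation}
For real $s$ we have $F_b(s)=QU(s)^*b(s)U(s)\psi$.

\emph{Proof of (i).} Let $A\in\A_{B_{5D}(x)}$ be self-adjoint, and put $M=\int w_L(s)\tau_sA\,ds$. By \eqref{dyn}, \eqref{F} and (F1), $\sd_{\nu^x_\lambda}(M)\approx0$. Applying (F2) to $\langle\psi_\lambda(\bar z),A\psi_\lambda(z)\rangle$ gives $\nu^x_\lambda(M)\approx\nu^x_\lambda(A)$.

If $A\in\A_{B_D(y)}$ with $y\in B_{4D}(x)$, the same holds for $\nu^y_\lambda$, and $M\approx\E_{B_{2D}(y)}M$. By \eqref{rough} the two states have distance at most $1$ on $\A_{B_{2D}(y)}$. Lemma~\ref{two} with $M'=M$ gives $\nu^x_\lambda(A)\approx\nu^y_\lambda(A)$. The comparison of $\nu^x_0$ with $\rho_0(t)$ is the same, using \eqref{gapfilter}.

\emph{Proof of (ii).} Apply \eqref{dyn}, \eqref{F} and (F1) to $b(z)=\E_{B_D(x)}H^{\rm T}_{0,x}(\lambda\eta z)$.

\emph{Proof of (iii).} For $\lambda>0$ let $\chi(z):=\partial_\lambda\psi_\lambda(z)-\lambda^{-1}z\psi_\lambda'(z)$. Since $\partial_\lambda h_\lambda-\lambda^{-1}zh'_\lambda=\eps\hat V(\lambda z)$, it solves
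\[
i\chi'=h_\lambda\chi-\lambda^{-1}\hat H(\lambda z)\psi_\lambda .
\]
Hence
\[
\int w_L(s)U(s)^{-1}\chi(s)\,ds=\chi(0)+i\hat Z\psi,\qquad \hat Z:=\frac1\lambda\int ds\,w_L(s)\int_0^sdu\,U(u)^*\hat H(\lambda u)U(u).
\]
By Lemma~\ref{complex}(iii), (iv) and (F1), $Q$ applied to the left-hand side has norm at most $\lambda^{-1}L^Ce^{10\kappa L-L/40}$. The derivative of $\nu_\lambda^x$ depends only on $Q\chi(0)=Q\,\partial_\lambda\psi_\lambda(0)$. Thus $\partial_\lambda\nu^x_\lambda(A)=\langle\psi,i[\hat Z,A]\psi\rangle$ up to $C\lambda^{-1}e^{-cL}\|A\|$.

For $A\in\A_{B_{2D}(x)}$, write $[U^*\hat HU,A]=U^*[\hat H,UAU^*]U$ and use \eqref{comm}, \eqref{dyn} and the polynomial bound on $\|\hat H\|$. Comparison with \eqref{ZH} shows that $[\hat Z,A]=\E_B\Li_{Z_\lambda}A$ up to an error of the same form. So (iii) holds with $e(\lambda)=\min\{C\lambda^{-1}e^{-cL},e^{CL}\}$, whose integral is negligible.

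\emph{Proof of (iv).} Let $F=F_b$ with $b(z)=\E_{B_D(x)}P^{\rm T}_x(\lambda\eta z)$, and put $G(z):=\int_{iL}^z(z-u)F(u)\,du$. Integrating first horizontally and then vertically gives $\|G(z)\|\le Ce^{-\im z/5}$ on $\DD^+_L$. Moreover,
\[
\int_0^s(s-u)F(u)\,du=G(s)-G(0)-sG'(0).
\]
By \eqref{dyn}, (F1) and the evenness of $w_\ell$, the vector $Q(\E_BZ^\ell_{\lambda,x})\psi$ lies within $Ce^{-c\ell}$ of $-G(0)$. This last vector does not depend on $\ell$, which proves (iv).

\emph{Proof of (v).} Let $\mathcal M$ be the image of $\A_{B_{2r}(x)}$ in $\mathcal B(\mathcal K)$. We first prove clustering. Let $S\in\mathcal M'$ and $b\in\A_{B_r(x)}$ have norm at most $1$, and put
\[
F_+(z):=\langle S^*\psi,F_b(z)\rangle,\qquad F_-(z):=\langle F_{b^*}(\bar z),S\psi\rangle .
\]
For real $|s|\le\ell:=r/(2\vv)$, \eqref{dyn}, (L1) and \eqref{comm} give
\[
|F_+(s)-F_-(s)|\le\|[S,U(s)^*bU(s)]\|\le C\min\{e^{-cr},r^{d+1}|s|\}.
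\]
By \eqref{F} and (F3),
\begin{equation}\label{cluster}
|\langle\psi,Sb\psi\rangle-\langle\psi,S\psi\rangle\langle\psi,b\psi\rangle|\le Ce^{-cr}.
\end{equation}
For bounded $r$ this is trivial.

We may assume $\nu^x_\lambda(Y)=0$ and $\|Y\|\le1$. Put $\zeta:=Y\psi$ and $m:=\|\zeta\|=\sd(Y)$, and consider the vectors $m\psi\oplus\zeta$ and $\zeta\oplus m\psi$ in $\mathcal K\oplus\mathcal K$. Apply \eqref{cluster} with $b=Y$ and $b=Y^2$. It shows that both vectors give an element $(S_{ij})$ of the unit ball of $\mathcal M'\otimes M_2(\mathbb C)$ the expectation $m^2\langle\psi,(S_{11}+S_{22})\psi\rangle$, up to $Ce^{-cr}$.

We use Uhlmann's theorem \cite{Uhl}, combined with \cite{PS} in each simple summand, in the following form. If two vectors in a finite-dimensional space induce functionals at distance $\delta$ on the commutant of a unital $*$-algebra, then some unitary in that algebra maps the first vector to within $\sqrt\delta$ of the second.

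This provides a unitary $u\in\mathcal M$ with $\|mu\psi-\zeta\|+\|u\zeta-m\psi\|\le Ce^{-cr/2}$. Hence both $mu\psi$ and $mu^*\psi$ are within $Ce^{-cr/2}$ of $\zeta$. Lift $u$ to a unitary in $\A_{B_{2r}(x)}$ and set $Y':=\frac m2(u+u^*)$. \qed

\end{document}
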